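\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\crefname{equation}{}{}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rleq}{r^{\leq}}
\newcommand{\rle}{r^{<}}
\newcommand{\rstar}{r^{\star}}

\title{The Erd\H{o}s--S\'ark\"ozy--S\'os Monotonicity Problem\\ for Representation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
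Let $\mA$ be an infinite set of non-negative integers and let $\rleq_2(\mA,n)$ count the solutions of $a_1+a_2=n$ with $a_1\leq a_2$ in $\mA$. We show that $\rleq_2(\mA,n)$ is eventually monotone only if $\mA$ contains all large integers. This settles a problem of Erd\H{o}s, S\'ark\"ozy and S\'os from 1985. It was previously known that such a set omits $O(\log n)$ integers up to $n$. We also show that for more summands monotonicity puts no restriction on the density: for any $0\leq\alpha\leq\beta\leq 1$ there is a set with lower density $\alpha$ and upper density $\beta$ whose $k$-fold representation function is strictly increasing for every $k\geq 3$. This solves two problems of S\'andor and Yang that refine a question of Dombi.
\end{abstract}

\section{Introduction}

For a set $\mA\subseteq\NN_0$ and an integer $k\geq 2$, consider the \emph{representation function}
\begin{equation*}
	r_k(\mA,n)=\#\big\{(a_1,\dots,a_k)\in\mA^k : a_1+\dots+a_k=n\big\}.
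\end{equation*}
The \emph{ordered representation functions} $\rleq_k(\mA,n)$ and $\rle_k(\mA,n)$ count only the tuples with $a_1\leq\dots\leq a_k$ and with $a_1<\dots<a_k$, respectively. We write $\mA(n)$ for the number of elements of $\mA$ not exceeding $n$.

It has been known since the work of Dirac~\cite{Dirac} and of Erd\H{o}s and Fuchs~\cite{EF} that for $k=2$ and infinite $\mA$ these functions cannot stay close to a positive constant. Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS4} asked when they can be monotone from some point on, as all three are if the complement of $\mA$ is finite. They proved that no other infinite set has this property for $r_2$, while for $\rle_2$ they found an example with $\mA(n)<n-cn^{1/3}$ for some $c>0$ and all large $n$. For $\rleq_2$ they left open whether the complement can be infinite, and they suggested that a similar construction might exist.

Soon afterwards they showed in~\cite{ESS5} that $\rleq_2(\mA,n)$ is not eventually monotone if $(n-\mA(n))/\log n\to\infty$, and Balasubramanian~\cite{Bala} proved that monotonicity implies $n-\mA(n)=O(\log n)$. Later refinements, see~\cite{BG,CSST,CT}, do not exclude complements of logarithmic or smaller size. Stumpf~\cite{Stumpf} proved that $\rleq_2(\mA,n)$ cannot be non-decreasing on all of $\NN_0$ if the complement is infinite, and recorded the original question as open. For related problems of S\'ark\"ozy and S\'os see~\cite{KW}. Our first result answers the question, and it needs only half of the inequalities that make up monotonicity.

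\begin{theorem}\label{thm:two}
	If both $\mA\subseteq\NN_0$ and $\NN_0\setminus\mA$ are infinite, then there are infinitely many $m\in\NN$ with
	\begin{equation*}
		\rleq_2(\mA,2m)>\rleq_2(\mA,2m+1).
	\end{equation*}
\end{theorem}

The proof begins, like Dirac's argument and the logarithmic bounds above, with the fact that the square of the generating function is non-negative on the negative real axis. We use this to show that a counterexample satisfies $\rleq_2(\mA,2m)=\rleq_2(\mA,2m+1)$ for all large $m$, and that its complement has a bounded number of elements in each interval $[x,2x]$. The main step is then a compactness argument. Passing twice to the limit along translates of the complement turns the equation into an identity for a finite set, which fails because a square has no simple zeros.

For more summands, Dombi~\cite{Dombi} gave a set of density $1/2$ for which $r_k$ is eventually increasing when $k\geq5$, and asked whether other densities are possible for $k\geq 3$. Bell and Shallit~\cite{BS} found sets with a sparse infinite complement for which $r_3$ is strictly increasing, see also~\cite{KSY}, and Shallit~\cite{Shallit} found one whose complement has positive lower density. S\'andor and Yang~\cite{SY} showed that $r_k$ is strictly increasing on all of $\NN_0$ for every $k\geq3$, both for Shallit's set, which has no density, and for a set of density $1$ with infinite complement. They asked which densities in $[0,1)$ can occur for sets with this property, and whether the lower and upper densities can be prescribed. We answer both questions.

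\begin{theorem}\label{thm:three}
	Let $0\leq\alpha\leq\beta\leq1$. There is a set $\mA\subseteq\NN_0$ with infinite complement and
	\begin{equation*}
		\liminf_{n\to\infty}\frac{\mA(n)}{n}=\alpha,\qquad\limsup_{n\to\infty}\frac{\mA(n)}{n}=\beta,
	\end{equation*}
	which has the following properties for every $k\geq3$.
	\begin{itemize}
		\item[(i)] We have $r_k(\mA,n+1)>r_k(\mA,n)$ for all $n\geq0$.
		\item[(ii)] For $\star\in\{\leq,<\}$ we have $\rstar_k(\mA,n+1)>\rstar_k(\mA,n)$ for all sufficiently large $n$.
	\end{itemize}
	If $\beta=0$, then the set can be chosen to satisfy $\mA(n)=O(n\log^{-1/6}n)$.
\end{theorem}

The set is a random union of intervals. Their lengths run through about $\log n$ different scales between $n$ and $2n$, and this makes the fluctuations of $r_3(\mA,n)-r_3(\mA,n-1)$ smaller than its mean. Together the two theorems give the following statement.

\begin{corollary}
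	Let $k\geq2$. An infinite set $\mA\subseteq\NN_0$ with infinite complement and eventually non-decreasing $\rleq_k(\mA,n)$ exists if and only if $k\geq3$.
\end{corollary}

\paragraph{Outline.} \cref{sec:prelim} contains the tools: identities for the differences of representation functions, limits of thin sets, a partition of the integers into blocks, and two concentration inequalities. \cref{thm:two} is proved in \cref{sec:two} and \cref{thm:three} in \cref{sec:three}. We close with some open questions in \cref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

We write $\NN$ for the positive and $\NN_0$ for the non-negative integers. The indicator function of a set $X$ is $\one_X$, its generating function is $f_X(z)=\sum_{x\in X}z^x$, and $[z^n]g(z)$ is the coefficient of $z^n$ in $g$. For finite $X\subseteq\ZZ$ we regard $f_X$ as a Laurent polynomial and set $r_2(X,n)=[z^n]f_X(z)^2$ for all $n\in\ZZ$. The notation $g=O(h)$ means that $|g|\leq Ch$ for some constant $C$, and $g=\Omega(h)$ means that $g\geq ch$ for some constant $c>0$.

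The first two subsections contain all that is needed for \cref{thm:two}. The last two are used only for \cref{thm:three}.

\subsection{Encoding the differences}

The generating function of $r_k(\mA,n)$ is $f_\mA(z)^k$. For the ordered functions we use the classical multiset and powerset expansions, in the form given by Cao-Labora, Ru\'e and Spiegel~\cite[Section~2.1]{CRS}. For $\star\in\{\leq,<\}$ they read
\begin{equation}\label{eq:encoding}
	\sum_{n=0}^\infty\rstar_k(\mA,n)\,z^n=\frac{f_\mA(z)^k}{k!}+\sum_{m=1}^{k-1}\ \sum_{\substack{i_1,\dots,i_m\in\NN\\ i_1+\dots+i_m=k}}\varepsilon_\star^{\,k-m}\,\frac{f_\mA(z^{i_1})\cdots f_\mA(z^{i_m})}{m!\,i_1\cdots i_m},
\end{equation}
where $\varepsilon_\leq=1$ and $\varepsilon_<=-1$. In particular, $\rleq_2(\mA,n)$ has the generating function $\big(f_\mA(z)^2+f_\mA(z^2)\big)/2$.

Given $\mA\subseteq\NN_0$ with complement $\mB=\NN_0\setminus\mA$, we put $\delta(n)=\rleq_2(\mA,n)-\rleq_2(\mA,n-1)$ and
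\begin{equation*}
	P(z)=\sum_{n\in\NN\text{ odd}}\delta(n)\,z^n,\qquad W(z)=\sum_{\substack{a\in\mA,\ b\in\mB\\ a<b}}z^{a+b}.
\end{equation*}
Both series converge for $|z|<1$.

\begin{lemma}\label{lem:inequality}
	For every $x\in(0,1)$ we have $4P(x)+2(1-x)W(x)\leq1$.
\end{lemma}

\begin{proof}
	The series $P$ is the odd part of $(1-z)\big(f_\mA(z)^2+f_\mA(z^2)\big)/2$, so
	\begin{equation*}
		4P(z)=(1-z)f_\mA(z)^2-(1+z)f_\mA(-z)^2-2zf_\mA(z^2).
	\end{equation*}
	The sum of $z^{a+y}$ over all $a\in\mA$ and all integers $y>a$ equals $zf_\mA(z^2)/(1-z)$. Its terms with $y\in\mB$ add up to $W(z)$, and those with $y\in\mA$ add up to $\big(f_\mA(z)^2-f_\mA(z^2)\big)/2$. Hence
	\begin{equation*}
		(1-z)f_\mA(z)^2=(1+z)f_\mA(z^2)-2(1-z)W(z).
	\end{equation*}
	The two identities give
	\begin{equation*}
		4P(z)+2(1-z)W(z)=(1-z)f_\mA(z^2)-(1+z)f_\mA(-z)^2.
	\end{equation*}
	For $z=x\in(0,1)$ we have $f_\mA(-x)^2\geq0$ and $(1-x)f_\mA(x^2)\leq(1-x)/(1-x^2)\leq1$.
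\end{proof}

\begin{lemma}\label{lem:complement}
	For every odd $n\in\NN$ we have
	\begin{equation*}
		2\delta(n)=r_2(\mB,n)-r_2(\mB,n-1)-2\cdot\one_\mB(n)+\one_\mB\big((n-1)/2\big).
	\end{equation*}
\end{lemma}

\begin{proof}
	Since $n$ is odd, $2\delta(n)=r_2(\mA,n)-r_2(\mA,n-1)-\one_\mA\big((n-1)/2\big)$. By inclusion--exclusion, $r_2(\mA,m)=m+1-2\mB(m)+r_2(\mB,m)$ for all $m\geq 0$. We insert this for $m=n$ and $m=n-1$ and use that $\one_\mA=1-\one_\mB$ on $\NN_0$.
\end{proof}

\subsection{Limits of thin sets}

Call a set $\mB\subseteq\NN_0$ \emph{$M$-thin} if $|\mB\cap[x,2x]|\leq M$ for every real $x>0$. We first show that suitable translates of such a set converge to a finite set.

\begin{lemma}\label{lem:limit}
	Let $\mB$ be infinite and $M$-thin. There are even positive integers $t_1<t_2<\dots$ and a set $\mF\subseteq\ZZ$ with $1\leq|\mF|\leq M$ such that, for each fixed $i\in\ZZ$,
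	\begin{equation}\label{eq:limit}
		\one_\mB(t_j+i)=\one_\mF(i)\quad\text{for all sufficiently large } j.
	\end{equation}
\end{lemma}

\begin{proof}
	There are infinitely many even $t$ for which $t$ or $t+1$ lies in $\mB$. By a diagonal argument we find a sequence $(t_j)$ of them along which $\one_\mB(t_j+i)$ is eventually constant for each $i$. This defines $\mF$, and $\mF$ contains $0$ or $1$. For fixed $H\in\NN$ and large $j$ the interval $[t_j-H,t_j+H]$ lies in an interval of the form $[x,2x]$. Therefore $|\mF\cap[-H,H]|\leq M$ for every $H$.
\end{proof}

The next lemma says that, near $t_j$, almost all sums of two elements of $\mB$ have a summand in $t_j+\mF$. It is essential that the number of exceptions does not depend on the length of the window.

\begin{lemma}\label{lem:window}
	Let $\mB$ be $M$-thin, $H\in\NN$ and $\mF\subseteq\ZZ\cap[-H,H]$. Let $t>3H$ be an integer with $\mB\cap[t-3H,t+3H]=t+\mF$, and write
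	\begin{equation}\label{eq:rho}
		\rho(i)=\sum_{u\in\mF}\one_\mB(i-u).
	\end{equation}
	Then $r_2(\mB,t+i)=2\rho(i)$ for all but at most $2M^2$ integers $i\in[-H,H]$.
\end{lemma}

\begin{proof}
	Let $|i|\leq H$ and consider the pairs $(b,b')\in\mB^2$ with $b+b'=t+i$. Exactly $\rho(i)$ of them have $b\in t+\mF$, and exactly $\rho(i)$ have $b'\in t+\mF$. No pair has both properties, since $2(t-H)>t+H$. It therefore suffices to show that there are at most $2M^2$ pairs $b\geq b'$ in $\mB$ with $b\notin t+\mF$ and $|b+b'-t|\leq H$.

	For such a pair we have $t/3\leq(t-H)/2\leq b\leq t+H\leq4t/3$, which leaves at most $2M$ choices for $b$. Since $b\leq t+H$ and $b\notin t+\mF$, we must have $b<t-3H$. Hence $y=t-b-H$ exceeds $2H$, and $b'\in[y,y+2H]\subseteq[y,2y]$. For each $b$ there are thus at most $M$ choices for $b'$.
\end{proof}

The following observation will provide the final contradiction.

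\begin{lemma}\label{lem:finite}
	No finite non-empty set $\mF\subseteq\ZZ$ satisfies $r_2(\mF,m)=r_2(\mF,m-1)$ for all odd $m\in\ZZ$.
\end{lemma}

\begin{proof}
	For such a set we would have $f_\mF(z)^2=(1+z)\,Q(z^2)$ with a Laurent polynomial $Q$. Setting $z=1$ gives $Q(1)=|\mF|^2/2\neq0$. The right-hand side therefore has a simple zero at $z=-1$, which is impossible for a square.
\end{proof}

\subsection{A partition into blocks}\label{sec:blocks}

All intervals in this subsection are intervals of integers. For $s\in\NN_0$ let $h_s=\lfloor s/4\rfloor$, let $\kappa_s$ be the largest power of two not exceeding $h_s+1$, and let $\ell_s=2^s/\kappa_s$. Since $(s+1)/8\leq\kappa_s\leq2^{h_s}$, the number $\ell_s$ is a power of two with
\begin{equation}\label{eq:ell}
	2^{3h_s}\leq\ell_s\leq\frac{8\cdot2^s}{s+1}.
\end{equation}
We cut $[2^s,2^{s+1})$ into the \emph{zones}
\begin{equation*}
	Z(s,j)=\big[2^s+j\ell_s,\ 2^s+(j+1)\ell_s\big),\qquad0\leq j<\kappa_s,
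\end{equation*}
and we cut $Z(s,j)$ into intervals of length $2^{h_s+j}$, which we call \emph{blocks}. This is possible because $j\leq h_s$. The blocks partition $\NN$, and those in $[2^s,2^{s+1})$ have lengths between $2^{s/4-1}$ and $2^{s/2}$.

Now fix $n\geq2$, put $s=\lfloor\log_2n\rfloor$, and let $\mI_n$ be the set of blocks contained in $[1,2^{s+1})$. Then
\begin{equation}\label{eq:blocks}
	\max_{I\in\mI_n}|I|\leq n^{1/2},\qquad\sum_{I\in\mI_n}|I|^2\leq2n^{3/2},\qquad|\mI_n|=O(n^{3/4}).
\end{equation}
We need bounds for the symmetric array
\begin{equation*}
	c_{IJK}=[z^n]\,(1-z)f_I(z)f_J(z)f_K(z),\qquad I,J,K\in\mI_n.
\end{equation*}
All sums over blocks below run over $\mI_n$, and the implied constants are absolute. Let $T_{IJ}(m)=[z^m]f_I(z)f_J(z)$. This function of $m\in\ZZ$ is supported on $I+J$, is unimodal, and has maximum $\min\{|I|,|J|\}$. If $K=[x,y)$, then $(1-z)f_K(z)=z^x-z^y$ and so
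\begin{equation}\label{eq:c}
	c_{IJK}=T_{IJ}(n-x)-T_{IJ}(n-y).
\end{equation}

\begin{lemma}\label{lem:rows}
	For all $I,J\in\mI_n$ we have
	\begin{equation*}
		\sum_K|c_{IJK}|\leq2n^{1/2},\qquad\sum_K|c_{KKI}|\leq2n^{1/2},\qquad\sum_K|c_{KKK}|\leq n^{1/2}.
	\end{equation*}
\end{lemma}

\begin{proof}
	By \cref{eq:c} the first sum is at most the total variation of $T_{IJ}$, which is $2\min\{|I|,|J|\}$. The sets $K+K$ are pairwise disjoint, so $\sum_KT_{KK}(m)\leq n^{1/2}$ for every $m$, and \cref{eq:c} gives the second bound. Finally, $c_{KKK}\neq0$ for $K=[x,y)$ implies $n\in[3x,3y)$. The third sum thus has at most one non-zero term, and this term is at most $|K|$.
\end{proof}

The varying block lengths are responsible for the factor $s^{-2}$ in the next estimate.

\begin{proposition}\label{prop:squares}
	We have $\sum_{I,J,K}c_{IJK}^2=O(n^2/s^2)$.
\end{proposition}

\begin{proof}
	At the cost of a factor $6$ we may restrict the sum to triples with $|I|\leq|J|\leq|K|$. Fix three zones $Z_\nu=Z(s_\nu,j_\nu)$, $\nu=1,2,3$, not necessarily distinct, with block lengths $L_1\leq L_2\leq L_3$. We first bound the contribution of the blocks $I\subseteq Z_1$, $J\subseteq Z_2$ and $K\subseteq Z_3$. Put $\lambda=\min\{\ell_{s_1},\ell_{s_2}\}$, which is a multiple of $L_1$.

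	For a given integer $m$, we have $m\in I+J$ if and only if $I\cap(m-J)\neq\emptyset$. The non-empty sets of this form cut the interval $Z_1\cap(m-Z_2)$, which has at most $\lambda$ elements, into subintervals. Each of them begins at the least element of some $I$ or of some $m-J$, and two points of the same kind are at least $L_1$ apart. Hence $m\in I+J$ holds for at most $2\lambda/L_1$ pairs $(I,J)$. By \cref{eq:c}, each of the $\ell_{s_3}/L_3$ blocks $K$ therefore has $c_{IJK}\neq0$ for at most $4\lambda/L_1$ pairs, and always $|c_{IJK}|\leq L_1$. The three zones contribute at most
	\begin{equation}\label{eq:zones}
		\frac{\ell_{s_3}}{L_3}\cdot\frac{4\lambda}{L_1}\cdot L_1^2\leq4\,\ell_{s_1}^{1/2}\ell_{s_2}^{1/2}\ell_{s_3}\,\frac{L_1}{L_3}.
	\end{equation}

	They contribute nothing unless $n$ lies in $Z_1+Z_2+Z_3+\{0,1\}$, an interval with $\ell_{s_1}+\ell_{s_2}+\ell_{s_3}-1$ elements. Fix $s_1,s_2,s_3$ and integers $0\leq a\leq b$, and consider the triples of zones with $L_2=2^aL_1$ and $L_3=2^bL_1$. The differences $j_2-j_1$ and $j_3-j_1$ are then fixed, so increasing $j_1$ by one translates this interval by $\ell_{s_1}+\ell_{s_2}+\ell_{s_3}$. It follows that at most one of these triples contributes. Summing \cref{eq:zones} and using \cref{eq:ell}, we obtain
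	\begin{equation*}
		\sum_{I,J,K}c_{IJK}^2\leq24\,\Big(\sum_{0\leq a\leq b}2^{-b}\Big)\Big(\sum_{\sigma=0}^s\ell_\sigma^{1/2}\Big)^2\Big(\sum_{\sigma=0}^s\ell_\sigma\Big)=O\big(4^s/s^2\big).\qedhere
	\end{equation*}
\end{proof}

\subsection{Some concentration bounds}

We use two known inequalities. The first is the bounded differences inequality, see McDiarmid~\cite{McD}.

\begin{lemma}\label{lem:mcd}
	Let $X$ be a function of independent random variables $\eta_1,\dots,\eta_N$ that changes by at most $b_i$ when only $\eta_i$ is changed. Then for every $\lambda>0$
	\begin{equation*}
		\PP\big(|X-\EE X|\geq\lambda\big)\leq2\exp\Big(-2\lambda^2\Big/\sum_ib_i^2\Big).
	\end{equation*}
\end{lemma}

For a real array $a=(a_{ijk})_{1\leq i,j,k\leq N}$, let $\|a\|_2=(\sum a_{ijk}^2)^{1/2}$ and let $\|a\|_{\mathrm{op}}$ be the Euclidean operator norm of $a$, viewed as a matrix with rows indexed by $i$ and columns indexed by $(j,k)$. The second inequality is a special case of a theorem of Adamczak and Wolff~\cite[Theorem~1.4]{AW}, which builds on Lata{\l}a's estimates in the Gaussian case~\cite{Latala}.

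\begin{lemma}\label{lem:chaos}
	There is an absolute constant $C_0$ with the following property. Let $\eta_1,\dots,\eta_N$ be independent with $\EE\eta_i=0$ and $|\eta_i|\leq1$, and let $a$ be a symmetric array that vanishes whenever two indices coincide. Then for every $\tau\geq1$
	\begin{equation*}
		\PP\Big(\Big|\sum_{i,j,k}a_{ijk}\,\eta_i\eta_j\eta_k\Big|>C_0\big(\tau^{1/2}\|a\|_2+\tau^{3/2}\|a\|_{\mathrm{op}}\big)\Big)\leq2e^{-\tau}.
	\end{equation*}
\end{lemma}

To read this off from~\cite{AW}, note that the polynomial and its derivatives of order one and two have mean zero, and that its third derivative is $6a$. The norm attached there to the partition of $\{1,2,3\}$ with one part is $\|\cdot\|_2$. On symmetric arrays, the norms attached to the other partitions are at most $\|\cdot\|_{\mathrm{op}}$.

\section{Proof of \cref{thm:two}}\label{sec:two}

Let $\mA$ and $\mB=\NN_0\setminus\mA$ be infinite, and suppose for a contradiction that $\delta(n)\geq0$ for all sufficiently large odd $n$.

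\paragraph{From inequalities to an equation.} Since $W(x)\geq0$, Lemma~\ref{lem:inequality} gives $P(x)\leq1/4$ on $(0,1)$. The coefficients of $P$ are integers, and only finitely many are negative. If infinitely many were positive, then $P(x)$ would tend to infinity as $x$ tends to $1$. Hence $P$ is a polynomial, and by Lemma~\ref{lem:complement} there is some $n_0$ such that
\begin{equation}\label{eq:exact}
	r_2(\mB,n)-r_2(\mB,n-1)=2\cdot\one_\mB(n)-\one_\mB\big((n-1)/2\big)\quad\text{for all odd } n\geq n_0.
\end{equation}

\paragraph{Showing that the complement is thin.} As $P$ is bounded on $(0,1)$, Lemma~\ref{lem:inequality} also gives $W(x)=O\big(1/(1-x)\big)$. Let $N\in\NN$ and $x=1-1/(2N)$, so that $x^N\geq1/2$. Every pair of elements $a\in\mA$ and $b\in\mB$ with $a\leq N<b\leq2N$ contributes at least $x^{3N}\geq1/8$ to $W(x)$. Therefore
\begin{equation}\label{eq:product}
	\mA(N)\,\big(\mB(2N)-\mB(N)\big)=O(N).
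\end{equation}
Since $\mA(N)$ tends to infinity, it follows that $\mB(2N)-\mB(N)\leq N/2$, and hence $\mA(2N)\geq N/2$, for all large $N$. Thus $\mA(N)\geq N/5$ for all large $N$. Inserting this into \cref{eq:product} shows that $\mB(2N)-\mB(N)$ is bounded, so $\mB$ is $M$-thin for some $M$.

\paragraph{Passing to the limit twice.} Take $(t_j)$ and $\mF$ from Lemma~\ref{lem:limit} and define $\rho$ by \cref{eq:rho}. Let $H\in\NN$ be arbitrary with $\mF\subseteq[-H,H]$. By \cref{eq:limit} we can choose $t=t_j>3H+n_0$ with $\mB\cap[t-3H,t+3H]=t+\mF$.

Since $t$ is even, \cref{eq:exact} applies to $n=t+i$ for every odd $i\in(-H,H]$. Its right-hand side vanishes for all but at most $2M$ of these $i$, because each of the intervals $[t-H,t+H]$ and $[(t-H)/2,(t+H)/2]$ contains at most $M$ elements of $\mB$. The pairs $\{i-1,i\}$ are disjoint, so by Lemma~\ref{lem:window} its left-hand side equals $2\rho(i)-2\rho(i-1)$ for all but at most $2M^2$ of these $i$. Hence there are at most $2M^2+2M$ odd $i\in(-H,H]$ with $\rho(i)\neq\rho(i-1)$. Neither $\rho$ nor this bound depends on $H$, and we conclude that
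\begin{equation}\label{eq:linear}
	\rho(i)=\rho(i-1)\quad\text{for all but finitely many odd } i\in\ZZ.
\end{equation}

We now use the same sequence again. Since $\mF$ is finite, \cref{eq:limit} shows that for each fixed $m\in\ZZ$ and all large $j$
\begin{equation*}
	\rho(t_j+m)=\sum_{u\in\mF}\one_\mB(t_j+m-u)=\sum_{u\in\mF}\one_\mF(m-u)=r_2(\mF,m).
\end{equation*}
Applying \cref{eq:linear} with $i=t_j+m$ and $j$ large gives $r_2(\mF,m)=r_2(\mF,m-1)$ for every odd $m$. This contradicts Lemma~\ref{lem:finite}. \hfill$\square$

\section{Proof of \cref{thm:three}}\label{sec:three}

Let $s_0\geq2$ be an integer that will be chosen below. Until then, all implied constants are absolute, and in particular they do not depend on $s_0$. Set $p_s=1$ for $0\leq s<s_0$ and
\begin{equation*}
	p_s=\max\Big\{(s_0/s)^{1/6},\ \big(1-s^{-1/2}\big)\big(\alpha+(\beta-\alpha)\sin^2(\log s)\big)\Big\}\quad\text{for } s\geq s_0,
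\end{equation*}
where $\log$ is the natural logarithm. Then $p_{s_0}=1$ and $0<p_s\leq1$ for all $s$. As functions of a real variable $s\geq s_0$, both expressions in the maximum have derivative at most $3/(2s)$ in absolute value. Hence
\begin{equation}\label{eq:slow}
	|p_s-p_{s-1}|\leq3/s\quad\text{for all } s\geq1.
\end{equation}
Moreover, $\liminf p_s=\alpha$, $\limsup p_s=\beta$, and $p_s\leq1-s^{-1/2}$ for all large $s$.

Let $\mA$ consist of $0$ and a random union of the blocks from \cref{sec:blocks}, where each block $I\subseteq[2^s,2^{s+1})$ is chosen independently with probability $p_s$. Let $\eta_I$ be the indicator of the event $I\subseteq\mA$ minus its mean, and let $\pi(x)=\PP(x\in\mA)$. We write $f_\mA=u+w$ with
\begin{equation*}
	u(z)=\sum_{x=0}^\infty\pi(x)\,z^x,\qquad w(z)=\sum_I\eta_If_I(z).
\end{equation*}
Our main task is to estimate $d_k(n)=r_k(\mA,n)-r_k(\mA,n-1)=[z^n](1-z)f_\mA(z)^k$ for $k=3$. We use the decomposition
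\begin{equation}\label{eq:split}
	(1-z)f_\mA^3=(1-z)u^3+3(1-z)u\cdot f_\mA w+(1-z)w^3.
\end{equation}
Fix $n\geq2$ and let $s=\lfloor\log_2n\rfloor$. Only the blocks in $\mI_n$ affect the coefficients of $z^0,\dots,z^n$. We call an event \emph{likely} if it fails with probability $O(n^{-2})$.

\paragraph{Estimating the main term.} By \cref{eq:slow} we have
\begin{equation}\label{eq:mean}
	\sum_{x=0}^n|\pi(x)-p_s|\leq\sum_{\sigma=1}^s2^\sigma\,|p_\sigma-p_{\sigma-1}|=O(n/s)
\end{equation}
and
\begin{equation}\label{eq:variation}
	\sum_{x=0}^n\big|[z^x](1-z)u(z)\big|=1+\sum_{\sigma=1}^s|p_\sigma-p_{\sigma-1}|=O\big(\log(2s)\big).
\end{equation}
Let $v(z)=u(z)-p_s/(1-z)$, so that
\begin{equation*}
	(1-z)u^3=\frac{p_s^3}{(1-z)^2}+\frac{3p_s^2\,v}{1-z}+3p_s\,v^2+(1-z)v\cdot v^2.
\end{equation*}
The coefficients of $v$ lie in $[-1,1]$, so by \cref{eq:mean} the coefficients of $z^0,\dots,z^n$ in $v/(1-z)$ and in $v^2$ are $O(n/s)$. Applying \cref{eq:variation} to $(1-z)v=(1-z)u-p_s$, we get
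\begin{equation}\label{eq:main}
	[z^n](1-z)u^3=p_s^3\,n+O\big(n\log(2s)/s\big).
\end{equation}

\paragraph{Bounding the mixed term.} For $0\leq m\leq n$ let $G_m=[z^m]f_\mA w$. The variables $\eta_I$ are independent and centred, and the sets $I+I$ are disjoint, so
\begin{equation*}
	0\leq\EE G_m=\sum_I\EE(\eta_I^2)\,T_{II}(m)\leq n^{1/2}.
\end{equation*}
Changing $\eta_I$ adds $\pm f_I$ to both $f_\mA$ and $w$. As the coefficients of these two series lie in $[-1,1]$, this changes $G_m$ by at most $2|I|$. By Lemma~\ref{lem:mcd} and \cref{eq:blocks}, the probability that $|G_m-\EE G_m|\geq n^{4/5}$ is at most $2\exp(-n^{1/10}/4)$. A union bound over $m$, together with \cref{eq:variation}, shows that it is likely that
\begin{equation}\label{eq:mixed}
	[z^n]\,(1-z)u\cdot f_\mA w=O\big(n^{4/5}\log(2s)\big).
\end{equation}
Changing $\eta_I$ changes $\mA(n)$ by at most $|I|$, so in the same way it is likely that $|\mA(n)-\EE\mA(n)|\leq n^{4/5}$. By \cref{eq:mean} this implies
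\begin{equation}\label{eq:count}
	\mA(n)=p_s\,n+O(n/s).
\end{equation}

\paragraph{Bounding the cubic term.} We have
\begin{equation*}
	[z^n](1-z)w^3=\sum_{I,J,K\in\mI_n}c_{IJK}\,\eta_I\eta_J\eta_K=Y_1+Y_2,
\end{equation*}
where $Y_1$ collects the triples in which some block is repeated and $Y_2$ collects the others.

By Lemma~\ref{lem:rows} we have $|\EE Y_1|\leq\sum_K|c_{KKK}|\leq n^{1/2}$, and changing $\eta_I$ changes $Y_1$ by at most
\begin{equation*}
	6\sum_K|c_{IIK}|+6\sum_K|c_{KKI}|\leq24\,n^{1/2}.
\end{equation*}
By \cref{eq:blocks} the squares of these bounds add up to $O(n^{7/4})$. Lemma~\ref{lem:mcd} therefore shows that $Y_1=O(n^{9/10})$ is likely.

Let $a$ be the array obtained from $c$ by setting all entries with a repeated index to zero. Proposition~\ref{prop:squares} gives $\|a\|_2=O(n/s)$. The squared operator norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. Hence Lemma~\ref{lem:rows} gives
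\begin{equation*}
	\|a\|_{\mathrm{op}}^2\leq\big(|\mI_n|\cdot2n^{1/2}\big)\cdot2n^{1/2}=O(n^{7/4}).
\end{equation*}
We apply Lemma~\ref{lem:chaos} to $Y_2$ with $\tau=2\log n$ and find that it is likely that
\begin{equation}\label{eq:cubic}
	[z^n](1-z)w^3=O\big(n^{9/10}+s^{1/2}\cdot n/s+s^{3/2}n^{7/8}\big)=O\big(ns^{-1/2}\big).
\end{equation}

\paragraph{Choosing the set.} By \cref{eq:split,eq:main,eq:mixed,eq:count,eq:cubic} there is an absolute constant $C_1$ such that, for each $n\geq2$, the inequalities
\begin{equation}\label{eq:good}
	|\mA(n)-p_s\,n|\leq C_1\,n/s\qquad\text{and}\qquad|d_3(n)-p_s^3\,n|\leq C_1\,ns^{-1/2}
\end{equation}
both hold with probability at least $1-C_1n^{-2}$, where still $s=\lfloor\log_2n\rfloor$. We now choose $s_0\geq(C_1+1)^2$ so large that $C_1\sum_{n\geq2^{s_0}}n^{-2}<1$. With positive probability, $\mA$ contains all non-negative integers below $2^{s_0}$ and satisfies \cref{eq:good} for all $n\geq2^{s_0}$. We fix such a set.

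The first inequality in \cref{eq:good} shows that $\mA$ has lower density $\alpha$ and upper density $\beta$. For large $n$ it gives $n-\mA(n)\geq ns^{-1/2}-C_1n/s$, so the complement of $\mA$ is infinite. It also gives $\mA(n)=\Omega(n\log^{-1/6}n)$, and $\mA(n)=O(n\log^{-1/6}n)$ if $\beta=0$.

For $0\leq n<2^{s_0}$ we have $d_3(n)=n+1$. For $n\geq2^{s_0}$ the second inequality in \cref{eq:good} gives
\begin{equation}\label{eq:positive}
	d_3(n)\geq\big(s_0^{1/2}-C_1\big)\,ns^{-1/2}\geq ns^{-1/2}.
\end{equation}
Thus $d_3(n)>0$ for all $n\geq0$.

\paragraph{Passing to all $k$ and to the ordered functions.} Fix $k\geq3$. From here on the implied constants may depend on $k$ and $\mA$. In the product $(1-z)f_\mA^k=(1-z)f_\mA^3\cdot f_\mA^{k-3}$, the factor $(1-z)f_\mA^3$ has positive coefficients, and $f_\mA^{k-3}$ has non-negative coefficients and constant term $1$. Hence $d_k(n)>0$ for all $n\geq0$, which proves (i). Keeping only the terms in which each of the last $k-3$ summands is at most $n/(2k)$, we also get from \cref{eq:positive} that for large $n$
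\begin{equation}\label{eq:dominant}
	d_k(n)\geq\mA\big(n/(2k)\big)^{k-3}\min_{n/2\leq m\leq n}d_3(m)=\Omega\big(n^{k-2}\log^{-k/6}n\big).
\end{equation}

For (ii) we multiply \cref{eq:encoding} by $1-z$ and show that the first term dominates. This is a coefficientwise version of the comparison that is made under an integral in~\cite{CRS}. In a product of $m\geq1$ power series with coefficients in $\{0,1\}$, the coefficients of $z^0,\dots,z^n$ are at most $(n+1)^{m-1}$. The terms with $m\leq k-2$ therefore contribute $O(n^{k-3})$ to the coefficient of $z^n$. The terms with $m=k-1$ are constant multiples of
\begin{equation*}
	(1-z)f_\mA(z)\cdot f_\mA(z)^{k-3}f_\mA(z^2).
\end{equation*}
The coefficients of $(1-z)f_\mA(z)$ lie in $\{-1,0,1\}$, and they can be non-zero only at $0$ and at the least elements of blocks. By \cref{eq:blocks} these terms contribute $O(n^{3/4}\cdot n^{k-3})$. Altogether,
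\begin{equation*}
	\rstar_k(\mA,n)-\rstar_k(\mA,n-1)=\frac{d_k(n)}{k!}+O\big(n^{k-9/4}\big),
\end{equation*}
which is positive for all large $n$ by \cref{eq:dominant}. \hfill$\square$

\section{Further research}\label{sec:further}

By \cref{thm:two} and~\cite{ESS4}, the infinite sets for which $r_2$ or $\rleq_2$ is eventually monotone are exactly those with finite complement. The function $\rle_2$ is less well understood. The example in~\cite{ESS4} has a complement of polynomial size, and the same paper shows that an infinite set with $\mA(n)=o(n/\log n)$ cannot occur. We do not know whether eventual monotonicity of $\rle_2$ forces an infinite set to have density $1$. The argument of Lemma~\ref{lem:inequality} does not apply, since $f_\mA(z^2)$ then enters with the opposite sign.

For $k\geq3$ it remains to determine how sparse an infinite set with eventually increasing $r_k$ can be. It is known that $\mA(n)=o\big((n/\log n)^{2/k}\big)$ is impossible, see~\cite{Kiss} and the discussion in~\cite{KSY}, while \cref{thm:three} gives an example with $\mA(n)=O(n\log^{-1/6}n)$. We have not tried to optimise the power of the logarithm. It would be interesting to know whether $r_3(\mA,n)$ can be eventually increasing for an infinite set with $\mA(n)=O(n^{1-c})$ for some $c>0$.

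\begin{thebibliography}{99}

\bibitem{AW} R.~Adamczak and P.~Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162 (2015), 531--586.

\bibitem{Bala} R.~Balasubramanian. A note on a result of Erd\H{o}s, S\'ark\"ozy and S\'os. \emph{Acta Arith.} 49 (1987), 45--53.

\bibitem{BG} R.~Balasubramanian and S.~Giri. On additive representation functions. arXiv:1207.7178.

\bibitem{BS} J.~P.~Bell and J.~Shallit. Counterexamples to a conjecture of Dombi in additive number theory. \emph{Acta Math. Hungar.} 169 (2023), 562--565.

\bibitem{CRS} G.~Cao-Labora, J.~Ru\'e and C.~Spiegel. An Erd\H{o}s--Fuchs theorem for ordered representation functions. arXiv preprint, 2019.

\bibitem{CSST} Y.-G.~Chen, A.~S\'ark\"ozy, V.~T.~S\'os and M.~Tang. On the monotonicity properties of additive representation functions. \emph{Bull. Austral. Math. Soc.} 72 (2005), 129--138.

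\bibitem{CT} Y.-G.~Chen and M.~Tang. On the monotonicity properties of additive representation functions, II. \emph{Discrete Math.} 309 (2009), 1368--1373.

\bibitem{Dirac} G.~A.~Dirac. Note on a problem in additive number theory. \emph{J. London Math. Soc.} 26 (1951), 312--313.

\bibitem{Dombi} G.~Dombi. Additive properties of certain sets. \emph{Acta Arith.} 103 (2002), 137--146.

\bibitem{EF} P.~Erd\H{o}s and W.~H.~J.~Fuchs. On a problem of additive number theory. \emph{J. London Math. Soc.} 31 (1956), 67--73.

\bibitem{ESS4} P.~Erd\H{o}s, A.~S\'ark\"ozy and V.~T.~S\'os. Problems and results on additive properties of general sequences, IV. In \emph{Number Theory (Ootacamund, 1984)}, Lecture Notes in Math. 1122, Springer, 1985, 85--104.

\bibitem{ESS5} P.~Erd\H{o}s, A.~S\'ark\"ozy and V.~T.~S\'os. Problems and results on additive properties of general sequences, V. \emph{Monatsh. Math.} 102 (1986), 183--197.

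\bibitem{Kiss} S.~Z.~Kiss. On the monotonicity of an additive representation function. \emph{Publ. Math. Debrecen} 73 (2008), 489--495.

\bibitem{KSY} S.~Z.~Kiss, C.~S\'andor and Q.-H.~Yang. On monotone increasing representation functions. \emph{Bull. Aust. Math. Soc.} 109 (2024), 196--205.

\bibitem{KW} P.~Kuang and Y.~Wang. Solutions to two problems of S\'ark\"ozy and S\'os on additive representation functions. arXiv:2607.16613.

\bibitem{Latala} R.~Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34 (2006), 2315--2331.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{SY} C.~S\'andor and Q.-H.~Yang. On the monotonicity of higher-fold representation functions. arXiv:2606.28849.

\bibitem{Shallit} J.~Shallit. A Dombi counterexample with positive lower density. \emph{Integers} 23 (2023), A74.

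\bibitem{Stumpf} P.~Stumpf. On the monotonicity of additive representation functions. arXiv:1912.04766.

\end{thebibliography}

\end{document}
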